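\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\tP}{\widetilde P}

\begin{document}

\title[Quasi-compactness for $C^r$ contact Anosov flows]{Quasi-compactness for contact Anosov flows\\ in the optimal range of smoothness}
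\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the transfer operators of a $C^r$ contact Anosov flow are quasi-compact for every real $r>1$. Their essential spectral radii obey the bound that Tsujii obtained for $r\ge3$. On other spaces they obey a bound involving entropy, which is strictly better for suitable $C^\infty$ flows in every dimension. We also show that the dependence on $r$ is optimal, and that exponential mixing fails generically for $r=1$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
The rate of mixing of geodesic flows in variable negative curvature became accessible through the work of Chernov \cite{Ch} and Dolgopyat \cite{Do} on surfaces. Liverani \cite{Li} then proved exponential mixing for $C^4$ contact Anosov flows in all dimensions. His method studies the resolvent of the generator, and it was later extended to some piecewise smooth flows \cite{BL}.

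Tsujii \cite{T1} proved the stronger statement that, for a $C^r$ contact Anosov flow with $r\ge3$, the time-$t$ transfer operators are themselves quasi-compact. He bounded their essential spectral radii by
\begin{equation}\label{eq:ts}
\max\{e^{-\Lambda_0t/2},\,e^{-\beta\lambda_0t}\},\qquad 0<\beta<(r-1)/2,
\end{equation}
where $\lambda_0$ and $\Lambda_0$ are the least expansion rates of unstable vectors and of unstable volume. Later work \cite{T2,NZ,FT} describes the spectrum of $C^\infty$ flows in more detail, but with the same threshold $\Lambda_0/2$; see \cite{Mo} for a recent account. In \cite{T2} this threshold is shown to be exact on the spaces used there, and it is expected to be optimal on every Banach space of distributions.

This paper determines the range of smoothness in which \eqref{eq:ts} holds, shows that the constant $(r-1)/2$ cannot be increased, and improves both terms of \eqref{eq:ts} by means of entropy.

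Let $M$ be a closed connected smooth manifold of dimension $2d+1$, and let $r\ge1$ be real. A \emph{$C^r$ contact Anosov flow} is an Anosov flow $F^t$, of H\"older class $C^r$ on $\R\times M$, that preserves a $C^r$ contact form $\alpha$ with $\alpha(X)=1$, where $X$ is the generator. The geodesic flow of a negatively curved $C^{r+1}$ metric is an example. We pair functions by the normalized contact volume $\vol$, write $W^s$ for the Sobolev spaces, and put $\cL^tu=u\circ F^t$.

For an ergodic invariant probability measure $\mu$, let $h_\mu$ be its entropy, $\lambda_\mu$ its least positive Lyapunov exponent, and $\Lambda_\mu$ the sum of its positive exponents. Thus $\lambda_0=\inf\lambda_\mu$ and $\Lambda_0=\inf\Lambda_\mu$, and $h_\mu\le\Lambda_\mu$ by Ruelle's inequality. Put
\[
\Gamma(\beta,\theta)=\inf_\mu\Big[\min\Big\{\frac{(1-\theta)\Lambda_\mu}{2},\ \beta\lambda_\mu\Big\}+\theta(\Lambda_\mu-h_\mu)\Big].
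\]

\begin{theorem}\label{main}
Let $F^t$ be a $C^r$ contact Anosov flow with $r>1$. For $0<\beta<(r-1)/2$ and $0\le\theta<1$ there is a Banach space $B^{\beta,\theta}$, with $C^s(M)\subset B^{\beta,\theta}\subset C^s(M)'$ for $s>\beta$, on which $\cL^t$ is bounded for all large $t$ and has essential spectral radius at most $e^{-\Gamma(\beta,\theta)t}<1$.

The space $B^{\beta,0}$ is a Hilbert space with $W^s(M)\subset B^{\beta,0}\subset W^{-s}(M)$ for $s>\beta$, and the bound on it is \eqref{eq:ts}.
\end{theorem}

\begin{corollary}\label{cor}
For $0<\gamma<\Gamma(\beta,\theta)$ there are finitely many $\eta_i$ with $-\gamma\le\Re\eta_i<0$, and finitely many bilinear forms $C_{ij}$ of finite rank, such that for $s>\beta$ and $t\ge0$
\begin{multline*}
\int u\circ F^t\cdot v\,d\vol-\int u\,d\vol\int v\,d\vol\\
=\sum_{i,j}C_{ij}(u,v)\,t^je^{\eta_it}+O\big(e^{-\gamma t}\|u\|_{C^s}\|v\|_{C^s}\big).
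\end{multline*}
\end{corollary}

For a $C^\infty$ flow we may take $\beta$ large. The minimax theorem then gives
\begin{equation}\label{eq:smooth}
\max_\theta\Gamma(\beta,\theta)=\min_\mu\max\{\Lambda_\mu/2,\ \Lambda_\mu-h_\mu\},
\end{equation}
where $\mu$ runs over all invariant probability measures and $\Lambda_\mu$ is extended affinely. This exceeds $\Lambda_0/2$ exactly when every measure minimizing $\Lambda_\mu$ has entropy less than $\Lambda_0/2$. Such flows exist for every $d$ (Remark~\ref{rem:ex}), so the expectation in \cite{T2} fails in every dimension.

We next turn to optimality. Say that a flow has property $(Q_\gamma)$ if there is an integer $k$ such that, for every integer $t\ge0$, the form $\int u\circ F^t\cdot v\,d\vol$ on $C^\infty(M)$ differs from a form of rank at most $k$ by at most $ke^{-\gamma t}\|u\|_{C^k}\|v\|_{C^k}$. This follows from exponential mixing at the rate $\gamma$. It also follows if, for all large $t$, the operator $\cL^t$ has essential spectral radius less than $e^{-\gamma t}$ on \emph{any} Banach space continuously embedded between $C^r(M)$ and the distributions.

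Fix a smooth contact form $\alpha_*$. Let $\mathcal A^r$ be the open set of positive functions $H$, in the closure of $C^\infty(M)$ in $C^{r+1}(M)$, for which the Reeb flow of $\alpha_*/H$ is Anosov. These are $C^r$ contact Anosov flows. Let $\lambda^+(H)=\lim t^{-1}\int\log\|DF^t\|\,d\vol$.

\begin{theorem}\label{opt}
Let $r\ge1$. For $H$ in a residual subset of $\mathcal A^r$, property $(Q_\gamma)$ fails for every $\gamma>(r-1)\lambda^+(H)/2$. In particular, a generic flow in $\mathcal A^1$ is not exponentially mixing.
\end{theorem}

So the hypothesis $r>1$ cannot be weakened to $r\ge1$. Moreover, no pair $(r,d)$ allows the rate $\min\{\Lambda_0,(r-1)\lambda_0\}/2$ to be multiplied by a constant larger than one. To see this, consider flows near the geodesic flow of a closed hyperbolic manifold, where $\lambda_0$, $\Lambda_0/d$ and $\lambda^+$ are all close to $1$. For $r\le d+1$, apply Theorem~\ref{opt}. For $r\ge d+1$, use the hyperbolic flow itself, which has infinitely many resonances of real part $-d/2$ \cite{DFG}.

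We do not determine the best rate for an individual flow. In particular, \eqref{eq:smooth} does not in general reach the rate $\min_\mu(\Lambda_\mu-h_\mu/2)$ conjectured in \cite{FW} for generic smooth systems.

\subsection{Plan of the proof}
In a Darboux chart we decompose functions by convolution along the horizontal lines of the Heisenberg group. The phase that then appears in the kernel of the transfer operator has a small derivative, by an exact identity (Lemma~\ref{lm:phase}). This identity replaces the second-order Taylor expansion in \cite[Lemma 4.1]{T1}, and it needs only one derivative of the flow.

Sections~\ref{s:dar} and~\ref{s:loc} describe the flow in charts, and Sections~\ref{s:part} and~\ref{s:sp} construct the spaces. Section~\ref{s:aux} reduces Theorem~\ref{main} to estimates on a hyperbolic and a central part, which are proved in Sections~\ref{s:hyp} and~\ref{s:cen}. We sort orbit segments by their expansion and estimate each class twice: in $L^2$, and in a norm that counts the segments. Interpolation between the two gives the entropy term. Section~\ref{s:opt} proves Theorem~\ref{opt} and is independent of the others.

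\begin{remark}
The division into compact, central and hyperbolic parts, and the weights with a jump, come from \cite{T1}. The treatment of forbidden transitions and the counting norm are adapted from Baladi and Tsujii \cite{BT1,BT2}; for maps, the constant $(r-1)/2$ goes back to Kitaev \cite{Ki}. The linear model of the central part is that of Faure \cite{Fa}. The idea of playing an $L^2$ bound against a count of orbits appears in \cite{An,Sc,No} for quantum systems and in \cite{FW} for partially expanding maps.
\end{remark}

\section{Darboux charts of H\"older class}\label{s:dar}
Until Section~\ref{s:opt} we decrease $r$ slightly, so that it is not an integer and still $r-1>2\beta$. Points of $\R\times\R^{2d}$ are written $(x_0,x)$ with $x=(x^u,x^s)$. Put
\[
\omega(x,y)=x^u\cdot y^s-x^s\cdot y^u,\qquad \alpha_0=dx_0-\omega(x,dx),\qquad \jb{x}=1+|x|.
\]

\begin{proposition}
There are $\epsilon>0$ and finitely many $C^r$ charts with images $(-10\epsilon,10\epsilon)\times D_i$, where $D_i$ is a ball about $0$ of radius less than $1$, such that:
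\begin{enumerate}
\item $\alpha=\alpha_0$ in each chart, and the flow is translation in $x_0$;
\item the inner boxes $(-\epsilon,\epsilon)\times\frac12D_i$ cover $M$;
\item the projections $E^u(x),E^s(x)\subset\R^{2d}$ of the unstable and stable spaces are graphs of slope at most $1/100$ over the $x^u$-plane and the $x^s$-plane respectively.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $30\epsilon$ less than the shortest period. A small smooth transversal $\Sigma$ through a given point yields a $C^r$ flow box in which $\alpha=dx_0+\alpha|_\Sigma$. For non-integer $r>1$, a closed nondegenerate $C^{r-1}$ two-form is locally the pull-back of the standard one by a $C^r$ diffeomorphism; see \cite{BD} and \cite[Theorem 14.1]{CDK}, or \cite{DM} for $d=1$. So in suitable $C^r$ coordinates on $\Sigma$ the form $\alpha|_\Sigma+\omega(x,dx)$ is closed in the sense of distributions. It equals $dS$ with $S\in C^r$ and $S(0)=0$, and we replace $x_0$ by $x_0+S$.

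The spaces $E^u(0)$ and $E^s(0)$ are transverse, and they are Lagrangian because $d\alpha$ is invariant. A linear symplectic map takes them to the coordinate planes. Now shrink the chart and use compactness.
\end{proof}

\section{Transfer operators on the charts}\label{s:loc}
From now on $t$ is large. Constants $C$ are independent of $t$, and constants $C(t)$ may depend on it.

Choose $\rho_i,\tilde\rho_i:M\to[0,1]$, supported in the inner boxes, with $\sum\rho_i=1$ and $\tilde\rho_i=1$ near the support of $\rho_i$. After mollifying along the flow, all their $x_0$-derivatives are $C^r$. We have
\begin{equation}\label{eq:loc}
\rho_{i'}\cL^tu=\sum_i g_{i'i}\cdot(\rho_iu)\circ F^t,\qquad g_{i'i}=\rho_{i'}\cdot\tilde\rho_i\circ F^t .
\end{equation}
Fix $(i',i)$. Let $D$ be the set of $x\in D_{i'}$ for which $F^t(0,x)$ lies in $(-4\epsilon,4\epsilon)\times D_i$, and write this point as $(f(x),\Phi(x))$. The map $\Phi$ is injective on $D$, since two points with the same image would lie on one orbit, less than $8\epsilon$ apart in time. On the support of $g_{i'i}$ the map $F^t$ is
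\[
G(x_0,x)=(x_0+f(x),\Phi(x)).
\]
Put $B(x)=D\Phi(x)$, so that $\|B(x)\|\le e^{Ct}$.

\begin{lemma}\label{lm:phase}
The matrices $B(x)$ are symplectic. For $x,z\in\R^{2d}$, the function $\varphi_{x,z}(y)=\omega(x,y)+f(y)+\omega(\Phi(y),z)$ satisfies
\[
d\varphi_{x,z}(y)=\omega(x-y,dy)+\omega(\Phi(y)-z,d\Phi(y)).
\]
\end{lemma}
\begin{proof}
The equation $G^*\alpha_0=\alpha_0$ reads $df=\omega(\Phi,d\Phi)-\omega(y,dy)$. This gives the formula. Its exterior derivative, in the sense of distributions, gives the first claim.
\end{proof}

Let $m_t(p)$ and $J_t(p)$ be the least expansion and the Jacobian of $DF^t$ on $E^u(p)$. By a smooth partition of unity in $x$, split each $g_{i'i}$ into at most $Ct^2$ nonzero \emph{pieces} $g_k$ with the following property: the projection $K_k$ of the support of $g_k$ has a small neighbourhood $K_k'\Subset D$ on which $m_t(0,x)$ and $J_t(0,x)$ lie within a factor $4$ of constants $m_k$ and $J_k$. The index $k$ also records $(i',i)$. Each $x_0$-derivative of $g_k$ is of class $C^r$, and its supremum is bounded independently of $t$. We put $L_ku=g_k\cdot u\circ G$.

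Fix a small $\epsilon_0>0$. Let $\mathcal N_k$ be the cardinality of a maximal $(t,\epsilon_0)$-separated subset of $\{0\}\times K_k'$, and put
\[
z_k=\mathcal N_k/J_k .
\]

We regard functions on $\R\times\R^{2d}$ as maps $x\mapsto u(x)\in L^2(\R,dx_0)$. Besides $L^2$ we use the space $Z$ with the norm
\[
\|u\|_Z=\sup_\chi\int_{\R^d}\|u(x^u,\chi(x^u))\|\,dx^u ,
\]
where $\chi$ runs over the $1$-Lipschitz maps $\R^d\to\R^d$. For a class of functions equal almost everywhere, we take the infimum over its Borel representatives. Then $Z$ is a Banach space with a translation invariant norm, and
\begin{equation}\label{eq:ZL1}
\int\jb{x}^{-2d-1}\|u(x)\|\,dx\le C\|u\|_Z .
\end{equation}

\begin{definition}
Given a piece $k$, an operator $A$ is \emph{dominated by $c$} if, for some probability measure $\nu$ and all $u$ and $x$,
\[
\|Au(x)\|\le c\int \mathbf 1_{K_k'}(x+y)\,\|u(\Phi(x+y)+y')\|\,d\nu(y,y').
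\]
\end{definition}

A sum of dominated operators is dominated by the sum of the constants.

\begin{lemma}\label{lm:dom}
An operator dominated by $c$ has norm at most $c$ on $L^2$ and at most $Ccz_k$ on $Z$.
\end{lemma}
\begin{proof}
By translation invariance it suffices to treat $u\mapsto\mathbf 1_{K_k'}\cdot u\circ\Phi$. The $L^2$ bound holds because $\Phi$ is injective and preserves volume.

For $Z$, cover $\{0\}\times K_k'$ by $\mathcal N_k$ Bowen balls of length $t$ and radius $\epsilon_0$. Let $V$ be the part of a $1$-Lipschitz graph that lies in $K'_k$ and in one of these balls. For $x,y\in V$, let $x'$ be the point where the projected local unstable manifold of $x$ meets the projected local stable manifold of $y$. Then $|y-x'|\le2|x-x'|$. The two orbits stay close until time $t$, so $\Phi(x')$ is the corresponding point for $\Phi(x)$ and $\Phi(y)$. By hyperbolicity, $|\Phi(y)-\Phi(x')|\le|\Phi(x)-\Phi(x')|/10$. Hence $\Phi(V)$ is a $1$-Lipschitz graph over a subset of $\R^d$, and it extends to $\R^d$ by Kirszbraun's theorem.

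The tangent planes of the original graph are uniformly transverse to $E^s$, so the induced map of $x^u$-coordinates has Jacobian at least $J_k/C$. Each ball therefore contributes at most $CJ_k^{-1}\|u\|_Z$.
\end{proof}

\section{Partitions of unity}\label{s:part}
Define the vertical and horizontal translations
\[
S_cu(x_0,x)=u(x_0+c,x),\qquad T_yu(x_0,x)=u(x_0+\omega(x,y),x+y).
\]
They satisfy $T_yT_{y'}=S_{\omega(y,y')}T_{y+y'}$. For a Schwartz function $a$ on $\R^{2d}$ put
\[
\Op(a)=\int\check a(y)\,T_y\,dy,\qquad \check a(y)=(2\pi)^{-2d}\int a(\xi)e^{-i\xi\cdot y}d\xi .
\]

Let $A_0=\{|\xi|\le4\}$. For $n\ne0$, let $A_n$ be the part of the annulus $2^{|n|-2}\le|\xi|\le2^{|n|+2}$ where $|\xi^u|\le3|\xi^s|$ if $n>0$, and where $|\xi^s|\le3|\xi^u|$ if $n<0$. Choose real functions $\psi_n,\tilde\psi_n\in C_c^\infty(\operatorname{int}A_n)$ such that $\sum_{n\in\mathbb Z}\psi_n=1$ and $\tilde\psi_n=1$ near the support of $\psi_n$. We require $\psi_{\pm n}(\xi)=\psi_{\pm1}(2^{1-n}\xi)$ for $n\ge1$, and likewise for $\tilde\psi_{\pm n}$.

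The decomposition depends on a large power of two $R$ and on an integer $j_0\ge1$. For $j>j_0$, let $\Pi_j$ be the orthogonal projection onto the $x_0$-frequencies of modulus in $(4^{j-1},4^j]$. Let $\Pi_{j_0}$ be the projection onto those of modulus at most $4^{j_0}$. These projections commute with $T_y$. Put
\[
\psi_{jn}(\xi)=\psi_n\big(\xi/(2^jR)\big),\qquad P_{jn}=\Pi_j\Op(\psi_{jn}),
\]
and define $\tilde\psi_{jn}$ and $\tP_{jn}$ in the same way from $\tilde\psi_n$. Then $\sum P_{jn}=I$. Since the $T_y$ do not commute, $\tP_{jn}P_{jn}$ is only approximately $P_{jn}$. The next lemma supplies the correction.

\begin{lemma}\label{lm:rec}
For large $R$ there are operators $E_{jln}$, of norm at most $C_q(R2^{|l|+|n|})^{-q}$ on $L^2$ and on $Z$ for every $q$, such that
\[
u=\sum_{j,l}\tP_{jl}\Big(P_{jl}u+\sum_nE_{jln}P_{jn}u\Big)\qquad(u\in L^2).
\]
\end{lemma}
\begin{proof}
Consider the $x_0$-frequency $4^j\tau$, where $|\tau|\le1$. There, composition of the operators $\Op(a(2^{-j}\cdot))$ corresponds to twisted convolution of the kernels $\check a$. This is the Moyal product $\sharp$ of the symbols, with Planck constant $2\tau$. We use its standard properties \cite[Chapter 4]{Zw}; all estimates are uniform in $\tau$.

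Let $a_n=\psi_n(\cdot/R)$ and $\tilde a_n=\tilde\psi_n(\cdot/R)$. After rescaling by $R2^{|n|}$, the symbols $1-\tilde a_n$ and $a_n$ are fixed symbols with disjoint supports, and the Planck constant is $O((R2^{|n|})^{-2})$. So $(1-\tilde a_n)\sharp a_n=O((R2^{|n|})^{-\infty})$ in the Schwartz space $\mathcal S$. Consequently
\[
\sum_n\tilde a_n\sharp a_n=1-e,\qquad e=O(R^{-\infty})\text{ in }\mathcal S .
\]
For $q\ge2$, the twisted convolution formula bounds each Schwartz seminorm of $e^{\sharp q}$ by $Cq^C\|\check e\|_{L^1}^{q-2}$ times the square of a seminorm of $e$. Hence $e'=\sum_{q\ge1}q\,e^{\sharp q}$ is $O(R^{-\infty})$ in $\mathcal S$, and $(1-e)\sharp e'\sharp(1-e)=e$.

Let $E_{jln}$ be $\Pi_j$ times the operator with symbol $a_l\sharp e'\sharp\tilde a_n$. The identity follows. For every $q$, the symbols $a_l$ and $\tilde a_l$ are $O(2^{-q|l|})$ in the class $S(\jb{\xi}^q)$, which acts continuously on $\mathcal S$ by $\sharp$. So the kernel of $a_l\sharp e'\sharp\tilde a_n$ is bounded by $C_q(R2^{|l|+|n|})^{-q}\jb{y}^{-2d-1}$. This gives both norm bounds.
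\end{proof}

\section{The spaces $B^{\beta,\theta}$}\label{s:sp}
Take a third parameter $\kappa\ge0$ and put $w_n=2^{\beta(n+\kappa\operatorname{sgn}n)}$. Let $\bL$ and $\bZ$ be the spaces of families $\bu=(u_{ijn})$ with the norms
\[
\Big(\sum_{i,j,n}w_n^2\|u_{ijn}\|_{L^2}^2\Big)^{1/2}\qquad\text{and}\qquad
\Big(\sum_{i,j,n}w_n^2\|u_{ijn}\|_{Z}^2\Big)^{1/2}.
\]
Put $\bB^0=\bL$, and for $0<\theta<1$ let $\bB^\theta=[\bL,\bZ]_\theta$ be the complex interpolation space. An operator with norms $c_0$ on $\bL$ and $c_1$ on $\bZ$ has norm at most $c_0^{1-\theta}c_1^\theta$ on $\bB^\theta$ \cite[Theorem 4.1.2]{BeL}. The operators $E_{jln}$ form a matrix $\bE$ that is bounded on all these spaces.

We define $B^{\beta,\theta}$ as the completion of $C^r(M)$ in the norm $\|\iota u\|_{\bB^\theta}$, where $\iota u=(P_{jn}(\rho_iu))_{i,j,n}$. It is a Hilbert space for $\theta=0$. The following lemma is proved in the appendix.

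\begin{lemma}\label{lm:emb}
The inclusions in Theorem~\ref{main} hold and are continuous. Different choices of $(R,j_0,\kappa)$ give equivalent norms.
\end{lemma}

\section{The auxiliary operator $\bM$}\label{s:aux}
For a piece $k$, let $\bM_k$ be the matrix of operators from the chart $i$ to the chart $i'$ with the entries
\[
L_{j'n',jn}=P_{j'n'}L_k\tP_{jn}.
\]
Put $\bM=\sum_k\bM_k(I+\bE)$. By \eqref{eq:loc} and Lemma~\ref{lm:rec}, $\bM\iota=\iota\cL^t$ on $C^r(M)$.

Consider the entries with $n=n'=0$ and $|j-j'|\le1$. Those with $j=j_0$ form the \emph{compact part} $\bK_k$, and those with $j>j_0$ form the \emph{central part} $\bC_k$. All other entries form the \emph{hyperbolic part} $\bH_k$.

Given $\delta>0$ and a large $t$, we choose the parameters so that
\begin{equation}\label{eq:par}
e^{\delta t}\le R<2e^{\delta t},\qquad 2^\kappa=\max_km_k .
\end{equation}
The integer $j_0$ is chosen last. In Sections~\ref{s:aux}--\ref{s:cen}, neither $C$ nor $C(t)$ depends on it.

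\begin{proposition}\label{pp:red}
If $t\ge t(\delta)$ and $j_0$ is large enough, then $\bK_k$ is compact from $\bL+\bZ$ to $\bL\cap\bZ$, and
\begin{align}
\|\bH_k\|_{\bL}&\le Cm_k^{-\beta},&\|\bH_k\|_{\bZ}&\le Cm_k^{-\beta}z_k,\label{eq:H}\\
\|\bC_k\|_{\bL}&\le CR^dJ_k^{-1/2},&\|\bC_k\|_{\bZ}&\le Cz_k.\label{eq:C}
\end{align}
\end{proposition}

The compactness is immediate. By \eqref{eq:ZL1}, $\tP_{j_00}$ maps $L^2+Z$ continuously into $C^1_{\mathrm{loc}}$. So $L_k\tP_{j_00}$ is compact into the continuous functions with a fixed compact support, and $P_{j'0}$ maps these boundedly into $L^2\cap Z$. We prove \eqref{eq:H} and \eqref{eq:C} in the next two sections, after drawing the conclusions.

\begin{proof}[Proof of Theorem~\ref{main}]
The proposition with $\delta=1$ and Lemma~\ref{lm:emb} show that $\cL^t$ is bounded on $B^{\beta,\theta}$ for all large $t$. Through $\iota$, it is the restriction of $\bM$ to a closed invariant subspace, so its essential spectral radius $\varrho(t)$ is at most that of $\bM$. By Lemma~\ref{lm:rec} and \eqref{eq:par}, $\|\bE\|\le1$ for large $t$. Interpolation therefore gives, for $t\ge t(\delta)$,
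\begin{equation}\label{eq:rad}
\varrho(t)\le Ct^2R^d\,\Xi_\theta(t),\qquad
\Xi_\theta(t)=\max_k\Big(\max\{m_k^{-\beta},J_k^{-(1-\theta)/2}\}\,z_k^\theta\Big).
\end{equation}

Let $\theta>0$. The continuous functions
\[
\phi_t=\theta^{-1}\log\max\{m_t^{-\beta},J_t^{-(1-\theta)/2}\}-\log J_t
\]
form a subadditive cocycle. By the definition of $z_k$, we have $\Xi_\theta(t)^{1/\theta}\le C\sup_{\mathcal E}\sum_{p\in\mathcal E}e^{\phi_t(p)}$, where $\mathcal E$ runs over the $(t,\epsilon_0)$-separated sets. The subadditive variational principle \cite{CFH} gives
\[
\limsup_{t\to\infty}\frac1t\log\sup_{\mathcal E}\sum_{p\in\mathcal E}e^{\phi_t(p)}
\le\sup_\mu\Big(h_\mu+\lim_{t\to\infty}\frac1t\int\phi_t\,d\mu\Big)=-\frac{\Gamma(\beta,\theta)}\theta .
\]
Here it is applied to $F^1$; averaging along the flow and ergodic decomposition reduce the supremum to ergodic measures of the flow. Thus $\limsup t^{-1}\log\Xi_\theta(t)\le-\Gamma(\beta,\theta)$. This also holds for $\theta=0$, because $\Xi_0(t)\le e^{C\theta t}\Xi_\theta(t)$ and $\Gamma$ is continuous in $\theta$.

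Finally $\varrho(t)^q=\varrho(qt)$. Apply \eqref{eq:rad} at time $qt$, let $q\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix a large $T$, and let $\Pi$ be the finite rank spectral projector of $\cL^T$ for $\{|z|\ge e^{-\gamma T}\}$. It commutes with $\cL^t$ for large $t$. On its range, which is $\Pi C^r(M)$, these operators form a continuous semigroup of invertible matrices, so they have the form $e^{tA}$. Writing $t=qT+t'$ with $T\le t'<2T$, we obtain, for some $\gamma'>\gamma$,
\[
\|(I-\Pi)\cL^tu\|\le Ce^{-\gamma't}\|u\|_{C^s}.
\]
This gives the expansion. Contact Anosov flows are mixing \cite{Ka,FH}, so the only term that does not decay is $\int u\,d\vol\int v\,d\vol$.
\end{proof}

\begin{remark}
Every rate $\gamma<\Gamma(\beta,\theta)$ is also attained on a Hilbert space containing $C^\infty(M)$. For large $\sigma$, the Hilbert space $V=W^\sigma+XW^\sigma$ lies in $C^{r-1}(M)$. Take the direct sum of the range of $\Pi$ and the space
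\[
\Big\{\int_0^\infty e^{\gamma s}(I-\Pi)\cL^sv(s)\,ds\ :\ v\in L^2(\R_+;V)\Big\}
\]
with its quotient norm. On this summand $\cL^t$ acts by shifting $v$, with norm at most $e^{-\gamma t}$. The sum contains $W^\sigma$, since $u=-\int_0^\infty\cL^s(\chi'(s)u+\chi(s)Xu)\,ds$ for $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$.
\end{remark}

\section{The hyperbolic part}\label{s:hyp}
In this section and the next we fix a piece and drop the index $k$.

\subsection{Allowed and forbidden entries}
The entry $L_{j'n',jn}$ has the kernel
\begin{equation}\label{eq:ker}
\mathcal K(x,z)=\int\check\psi_{j'n'}(y-x)\,\check{\tilde\psi}_{jn}(z-\Phi(y))\,\mathsf A(y)\,dy ,
\end{equation}
with values in the operators on $L^2(\R)$, where
\[
\mathsf A(y)=\Pi_{j'}\,g(\cdot+\omega(x,y),y)\,S_{\varphi_{x,z}(y)}\,\Pi_j .
\]
If $|j-j'|\ge2$, the two frequency shells are at least $4^{\max\{j,j'\}-2}$ apart. Multiplication by a function that is smooth in $x_0$ then has norm $O(2^{-\infty\max\{j,j'\}})$ from one shell to the other. Put $\varepsilon_{jj'}=2^{-r\max\{j,j'\}}$ in this case, and $\varepsilon_{jj'}=1$ otherwise. The kernels $\check\psi_{j'n'}$ and $\check{\tilde\psi}_{jn}$ are bounded in $L^1$, so
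\begin{equation}\label{eq:triv}
L_{j'n',jn}\text{ is dominated by }C\varepsilon_{jj'} .
\end{equation}

Put $N=2^{j+|n|}R$ and $N'=2^{j'+|n'|}R$. Define $\lambda$ by $2^\lambda=c_0m$, where $c_0$ is a small constant. For large $t$ we have $2\le\lambda\le\kappa$. We call an entry \emph{forbidden} if
\[
(n'>0\text{ and }N'>2^{-\lambda}N)\qquad\text{or}\qquad(n<0\text{ and }N'<2^\lambda N),
\]
and \emph{allowed} otherwise. Inspection of the signs of $n$ and $n'$ shows that an allowed entry satisfies
\begin{equation}\label{eq:all}
n'\le n-\lambda+|j-j'|\qquad\text{or}\qquad n'\le0\le n .
\end{equation}

\begin{lemma}\label{lm:sep}
For a forbidden entry, $x\in K'$, $\xi\in2^jRA_n$ and $\xi'\in2^{j'}RA_{n'}$,
\[
|\xi'-B(x)^T\xi|\ge\max\{N,N'\}/(C\|B(x)\|).
\]
\end{lemma}
\begin{proof}
Since $B=B(x)$ is symplectic, its norm on $E^s(x)$ is at most $C/m$. In the first forbidden case, restrict both covectors to $E^s(x)$. Then $\xi'$ has norm at least $N'/C$, while $B^T\xi$ has norm at most $CN/m\le Cc_0N'$. In the second case, restrict them to $E^u(x)$. Then $B^T\xi$ has norm at least $mN/C$, while $|\xi'|\le4c_0mN$. For small $c_0$ the claim follows in both cases, because $m\le C\|B\|$.
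\end{proof}

\subsection{Forbidden entries of high frequency}
Fix $\beta'$ with $2\beta<\beta'<r-1$, and write $\bar n=\max\{|n|,|n'|\}$.

\begin{lemma}\label{lm:high}
A forbidden entry is dominated by $C(t)\varepsilon_{jj'}2^{-\beta'\bar n}$.
\end{lemma}
\begin{proof}
Put $h=2^{-\min\{j,j'\}}$ and $\Omega=h\max\{N,N'\}\ge2^{\bar n}$. By \eqref{eq:triv} we may assume that $\Omega$ is large in terms of $t$. We measure $x,y,z$ in units of $h$. Then \eqref{eq:ker} becomes
\[
\int\check a(y-x)\,\check b(z-\Phi_h(y))\,\mathsf A_h(y)\,dy,\qquad \Phi_h(y)=\Phi(hy)/h ,
\]
where $a=\psi_{j'n'}(\cdot/h)$ and $b=\tilde\psi_{jn}(\cdot/h)$ live at the scales $hN'\ge1$ and $hN\ge1$. The derivative of $\Phi_h$ is bounded in $C^{r-1}$ by $C(t)$.

Put $\Upsilon(y)=\jb{y-x}\jb{z-\Phi_h(y)}$. By Lemma~\ref{lm:phase}, the $y$-derivatives of $\varphi_{hx,hz}(hy)$ of orders $1,\dots,[r]$ are at most $C(t)h^2\Upsilon$. On the range of $\Pi_j$, each derivative of $c\mapsto S_c$ costs a factor $4^j$, and $4^jh^2\le4^{|j-j'|}$. The derivatives of $g$ are smooth in $x_0$, so powers of $4^{|j-j'|}$ are absorbed as in \eqref{eq:triv}. Also $h^2|x|\le C\Upsilon$ on the support. Hence
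\begin{equation}\label{eq:amp}
\|D^q\mathsf A_h(y)\|\le C(t)\varepsilon_{jj'}\Upsilon(y)^q\qquad(0\le q\le[r]).
\end{equation}

Choose $\sigma>0$ with $r-1-r\sigma=\beta'$, and put $\ell=\Omega^{\sigma-1}$. Insert a smooth partition of unity in $y$ adapted to cubes of side $\ell$. The cubes that meet $K/h$ lie in $K'/h$. On each of them, replace $\Phi_h$ and $\mathsf A_h$ by their Taylor polynomials $\widehat\Phi$ and $\widehat{\mathsf A}$ at the centre $y_*$, of degrees $[r]$ and $[r]-1$. For every $q$, the first replacement changes $\check b(z-\Phi_h(y))$ by at most
\[
C_q(t)\,\Omega\ell^r\,(hN)^{2d}\jb{hN(z-\Phi_h(y))}^{-q}.
\]
The second changes $\mathsf A_h$ by at most $C(t)\varepsilon_{jj'}(\ell\Upsilon)^{[r]}$. Now $\ell^{[r]}\le\Omega\ell^r=\Omega^{-\beta'}$, and the decay of $\check a$ and $\check b$ absorbs the powers of $\Upsilon$. So the total error is dominated by $C(t)\varepsilon_{jj'}\Omega^{-\beta'}$.

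Let $I$ be the modified integral over one cube. Write $\check a$ and $\check b$ as Fourier integrals. The phase in $y$ is $\xi\cdot\widehat\Phi(y)-\xi'\cdot y$. By Lemma~\ref{lm:sep} its gradient is at least $\Omega/C(t)$, and all its derivatives are at most $C(t)\Omega$. Each integration by parts gains $(\Omega\ell)^{-1}=\Omega^{-\sigma}$. Together with the direct estimate this gives, for every $q$,
\[
\|I\|\le C_q(t)\varepsilon_{jj'}\min\big\{\Omega^{-q}\Upsilon(y_*)^{[r]},\ \Omega^{4d}\Upsilon(y_*)^{-q}\big\}.
\]
For large $q$, the geometric mean of the two bounds is at most $C(t)\varepsilon_{jj'}\Omega^{-r}\ell^{2d}\Upsilon(y_*)^{-2d-1}$. The sum over the cubes is thus at most $C(t)\varepsilon_{jj'}\Omega^{-r}\int_{K'/h}\Upsilon^{-2d-1}dy$, which is a domination of the required size.
\end{proof}

\subsection{Linearization}
Now fix $n$, $n'$ and $j'-j\in\{0,\pm1\}$, and put $h=2^{-j}$. The symbols $a=\psi_{j'n'}(\cdot/h)$ and $b=\tilde\psi_{jn}(\cdot/h)$ do not depend on $j$. For $|\tau|\le1$ define
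\[
\mathsf k_{B,\tau}(w)=\int\check a(y)\,\check b(w-By)\,e^{i\tau\omega(By,w)}dy .
\]

\begin{lemma}\label{lm:lin}
With $t$ fixed and $j\to\infty$, the entry $L_{j'n',jn}$ differs from
\[
\mathring Lu(x)=\Pi_{j'}\,g(\cdot,x)\int\mathsf k_{B(x),\tau}(w)\,\big((T_{hw}\Pi_ju)\circ G\big)(x)\,dw,\qquad\tau=-ih^2\partial_{x_0},
\]
by an operator dominated by $o(1)$.
\end{lemma}
\begin{proof}
Replace $y$ by $x+hy$ in \eqref{eq:ker}. In both operators, the region $|y|>\varrho$ contributes a term dominated by $o(1)$ as $\varrho\to\infty$, uniformly in $h$. So fix $\varrho$ and let $|y|\le\varrho$. For small $h$ only points $x\in K'$ contribute, and we write $z=\Phi(x)+hw$.

As $h\to0$, the quotient $(\Phi(x+hy)-\Phi(x))/h$ tends to $By$, where $B=B(x)$, and $g(\cdot+h\omega(x,y),x+hy)$ tends to $g(\cdot,x)$. Both limits are uniform. Integrating Lemma~\ref{lm:phase} from $x$ to $x+hy$ gives
\[
\varphi_{x,z}(x+hy)=\varphi_{x,z}(x)+h^2\big(\omega(By,w)+o(1)\jb{w}\big).
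\]
Moreover $S_{\varphi_{x,z}(x)}u(z)=((T_{hw}u)\circ G)(x)$, and $|\tau|\le1$ on the range of $\Pi_j$. Since $\check b$ decays rapidly, the two kernels in $w$ differ by $o(1)\jb{w}^{-2d-1}$.
\end{proof}

\begin{lemma}\label{lm:linf}
For a forbidden entry with $|j-j'|\le1$, for $B=B(x)$ with $x\in K'$, and for every $q\ge r$,
\[
|\mathsf k_{B,\tau}(w)|\le C_qR^{-q}\|B\|^{2d+1+2r}\,2^{-r\bar n}\jb{w}^{-2d-1}.
\]
\end{lemma}
\begin{proof}
Put $\Omega=h\max\{N,N'\}$ and $s=\max\{1,c\Omega\|B\|^{-2}\}$, with $c$ small. We claim that
\begin{equation}\label{eq:dis}
\xi'+\zeta'\ne B^T(\xi+\zeta)\quad\text{for }\xi'\in\operatorname{supp}a,\ \xi\in\operatorname{supp}b,\ |\zeta|,|\zeta'|\le s .
\end{equation}
If $s=1$, then for large $R$ the shifted covectors remain in the rescaled sets of Lemma~\ref{lm:sep}. If $s>1$, then $|\zeta'|+|B^T\zeta|$ is less than the distance given by that lemma. This proves \eqref{eq:dis}.

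Suppose that some $y_1$ satisfies $|y_1|\le s$ and $|w-By_1|\le s$. Then
\[
\tau\omega(By,w)=\tau\omega(y,y_1)+\tau\omega(By,w-By_1)=(B^T\zeta-\zeta')\cdot y
\]
with $|\zeta|,|\zeta'|\le s$. By \eqref{eq:dis}, the Fourier transform of the integrand of $\mathsf k_{B,\tau}(w)$ vanishes at the origin. So $\mathsf k_{B,\tau}(w)=0$.

Otherwise every $y$ satisfies $|y|>s$ or $|w-By|>s$. For $|y|>s$, both $\jb{y}^{2d+1}|\check a(y)|$ and $\jb{y}^{2d+1}|\check b(y)|$ are at most $C_q(Rs)^{-q}$. Both functions are also bounded in $L^1$. Since $\jb{w}\le\|B\|\jb{y}\jb{w-By}$ and $\det B=1$, we obtain
\[
\jb{w}^{2d+1}|\mathsf k_{B,\tau}(w)|\le C_q\|B\|^{2d+1}(Rs)^{-q}.
\]
Finally $s^{-q}\le s^{-r}\le C\|B\|^{2r}2^{-r\bar n}$.
\end{proof}

\subsection{Proof of \eqref{eq:H}}
Multiply the constant that dominates each entry of $\bH$ by $w_{n'}/w_n$. By Lemma~\ref{lm:dom} and Schur's test, it suffices to bound the row and column sums of the resulting matrix by $Cm^{-\beta}$. Note that
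\[
w_{n'}/w_n\le e^{Ct}2^{\beta(n'-n)}\le e^{Ct}2^{2\beta\bar n}.
\]

\emph{Allowed entries with $|j-j'|\le1$.} Here $(n,n')\ne(0,0)$. In the first case of \eqref{eq:all} we have $n-n'\ge\lambda-1$ and $w_{n'}/w_n\le2^{-\beta(n-n')}$. In the second we have $n>n'$ and $w_{n'}/w_n\le2^{-\beta\kappa-\beta(n-n')}$. By \eqref{eq:triv}, the sums are at most $C2^{-\beta\lambda}\le Cm^{-\beta}$.

\emph{Forbidden entries with $|j-j'|\le1$.} Since $\beta'>2\beta$, Lemma~\ref{lm:high} gives an integer $n_1(t)$ such that the entries with $\bar n>n_1(t)$ contribute at most $m^{-\beta}$. Finitely many triples $(n,n',j'-j)$ remain. By Lemmas~\ref{lm:lin} and~\ref{lm:linf}, they contribute at most $C_qR^{-q}e^{Ct}+o(1)$ as $j_0\to\infty$, with $C$ independent of $q$. As $R\ge e^{\delta t}$, this is less than $m^{-\beta}$ if we take $q$, $t$ and $j_0$ large, in this order.

\emph{Entries with $|j-j'|\ge2$.} The allowed ones have $n'-n\le|j-j'|$, and Lemma~\ref{lm:high} applies to the others. For given $(j,j')$ the sums are therefore at most $C(t)\varepsilon_{jj'}2^{\beta|j-j'|}$. The sum of this over $j$ or over $j'$ tends to $0$ as $j_0\to\infty$. This proves \eqref{eq:H}.

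\section{The central part}\label{s:cen}
Each row and column of $\bC$ has at most three entries. So the bound on $\bZ$ in \eqref{eq:C} follows from \eqref{eq:triv}. By Lemma~\ref{lm:lin}, the bound on $\bL$ follows from the next lemma, which completes the proof of Proposition~\ref{pp:red}.

\begin{lemma}
For $n=n'=0$ and $j>j_0$, we have $\|\mathring L\|_{L^2}\le CR^dJ^{-1/2}+o(1)$ as $j\to\infty$.
\end{lemma}
\begin{proof}
Let $B=B(x)$ with $x\in K'$. Clearly $\|\mathsf k_{B,\tau}\|_{L^1}\le C$. Decompose vectors along $E^u\oplus E^s$. After rescaling by $R$,
\[
\|\mathsf k_{B,\tau}\|_{L^\infty}\le CR^{2d}\sup_{w_u}\iint\jb{y_s}^{-d-1}\jb{w_u-By_u}^{-d-1}dy_u\,dy_s\le CR^{2d}/J .
\]
Hence $\|\mathsf k_{B,\tau}\|_{L^2}\le CR^dJ^{-1/2}$.

Since $j>j_0$, only the frequencies $\tau/h^2$ with $1/4\le|\tau|\le1$ occur. At such a frequency the operators $T_{hw}$ generate a multiple of a Schr\"odinger representation. In the latter, $\int\mathsf k(w)T_{hw}\,dw$ has Hilbert--Schmidt norm $C|\tau|^{-d/2}\|\mathsf k\|_{L^2}$ \cite[Chapter 1]{Fo}. This is where the nondegeneracy of the contact form produces decay. We obtain
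\begin{equation}\label{eq:HS}
\Big\|\int\mathsf k_{B,\tau}(w)\,T_{hw}\Pi_j\,dw\Big\|_{L^2}\le CR^dJ^{-1/2}\qquad\text{for each constant }B=B(x).
\end{equation}

It remains to let $B$ vary. The map $G$ is injective and preserves volume, so it suffices to bound the operator
\[
u\mapsto\mathbf 1_{\Phi(K)}(x)\int\mathsf k_{B(\Phi^{-1}x),\tau}(w)\,(T_{hw}\Pi_ju)(x)\,dw .
\]
The kernel is continuous in $B$ for the norm $\sup_{w,\tau}\jb{w}^{2d+1}|\cdot|$. Restricting it to $|w|\le\varrho$ changes this operator, and the one in \eqref{eq:HS}, by $o(1)$ as $\varrho\to\infty$. For fixed $\varrho$, divide $\R^{2d}$ into cubes of side $\varrho h$ and freeze $B$ on each. This costs $o(1)$ as $h\to0$. The output on a cube now depends only on the input on that cube and its neighbours, and it is bounded by \eqref{eq:HS}. Summing the squares over the cubes proves the lemma.
\end{proof}

\section{Optimality}\label{s:opt}
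In this section $r\ge1$ is arbitrary, and we prove Theorem~\ref{opt}.

\subsection{Reduction of the claim}
For $\gamma>0$ and $k\ge1$, let $\mathcal F_{\gamma,k}$ be the set of $H\in\mathcal A^r$ with the following property. For all integers $t\ge0$ and all smooth $u_i,v_i$ $(1\le i\le2k+1)$ in the unit ball of $C^k$, the $(k+1)$-st singular value of the matrix $(\int u_i\circ F^t\cdot v_j\,d\vol)$ is at most $k(2k+1)e^{-\gamma t}$.

This set is closed, and a flow with property $(Q_\gamma)$ belongs to it for some $k$. The function $\lambda^+$ is upper semicontinuous by subadditivity. It therefore suffices to show that $\mathcal F_{\gamma,k}$ has no interior point in the open set $\{(r-1)\lambda^+<2\gamma\}$, and then to take the union over $k$ and over rational $\gamma$.

Suppose there is such a point. We may take it smooth. Let $\alpha$ be its contact form, $F^t$ its flow, and $\lambda=\lambda^+$. For a function $U$, let $Y_U\in\ker\alpha$ be defined by $d\alpha(Y_U,\cdot)=-dU$ on $\ker\alpha$. The bracket $\{U,V\}=Y_UV$ is antisymmetric and invariant under the flow. The Reeb field of $\alpha/(1+f)$ is $X+Y$, where $Y=fX+Y_f$. Since $\operatorname{div}Y_U=d\cdot XU$, integration by parts gives
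\begin{equation}\label{eq:ibp}
\int(YU)\,V\,d\vol=\int f\,\{U,V\}\,d\vol+(d+1)\int f\,(XU)\,V\,d\vol .
\end{equation}
We shall construct a small $f$ that changes the correlations at time $2t$ by too much. Fix a small $\varepsilon>0$, let $t$ be a large integer, and put
\[
N=e^{(\lambda+\varepsilon)t},\qquad\ell=e^{-4\varepsilon t}/N,\qquad\varrho=t^{-2}.
\]

\subsection{The test functions}
Fix a small $s_0>0$. Call $(p_1,\dots,p_{2k+1})\in M^{2k+1}$ \emph{good} if, for all $i,j$ and all $|s|,|s'|\le t+1$:
\begin{enumerate}
\item[(a)] $\|DF^{s'-s}(F^sp_i)\|\le e^{\lambda|s'-s|+\varepsilon t/10}$ and $\|DF^{2t}(F^{-t}p_i)\|\ge e^{(2\lambda-\varepsilon)t}$;
\item[(b)] $\operatorname{dist}(F^sp_i,F^{\pm t}p_j)\ge t^{-3/2}$, unless $i=j$ and $|s\mp t|\le s_0$.
\end{enumerate}

The measure of the good tuples tends to $1$. For (a) this follows from Oseledets' theorem, the Lyapunov spectrum being symmetric. For $i\ne j$, condition (b) fails on a set of measure $O(t^{1-3d})$. For $i=j$, apply exponential mixing \cite{Li} to bump functions of radius $C/n$, at times in $[n,n+1]$ spaced by $1/n$. It shows that the points returning within $1/n$ of themselves at some time $|s|\in[n,n+1]$ have measure $O(n^{-2d})$. By the Borel--Cantelli lemma, almost every $p$ satisfies $\operatorname{dist}(F^sp,p)\ge c(p)/|s|$ for $|s|\ge s_0$, with $c(p)>0$. Invariance of the volume now gives (b).

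Divide $M$ into at most $t^C$ cells of diameter at most $\varrho^2$. There are cells $Q_i^\pm$ and a compact set of good tuples, of measure at least $t^{-C}$, on which $F^{\pm t}p_i\in Q_i^\pm$. Let $V_i$ be the $i$-th projection of this set, so that $\vol(V_i)\ge t^{-C}$.

Take uniformly smooth flow box coordinates $(x_0,x)$ centred at a point of $Q_i^\pm$. Let $\phi$ be a smooth bump function supported in $[-1,1]$ and equal to $1$ near $0$. Near $Q_i^+$ and $Q_i^-$ respectively, put
\[
u_i=\phi(x_0/\varrho)\phi(|x|/\varrho)\,x_l,\qquad v_i=\phi(x_0/\varrho)\phi(|x|/\varrho)\,x_{l'},
\]
where $1\le l,l'\le2d$ are still to be chosen. These functions have $C^k$ norms at most $t^C$. Define
\[
b_i=\int_{|\sigma|\le2\varrho}\{u_i\circ F^{t+\sigma},\,v_i\circ F^{\sigma-t}\}\,d\sigma .
\]
For $p\in V_i$, the differential of $u_i\circ F^\sigma$ at $F^tp$ is $\phi(\sigma/\varrho)\,dx_l+O(\varrho)$, and similarly for $v_i\circ F^\sigma$ at $F^{-t}p$. By invariance of the bracket,
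\[
b_i(p)=\varrho\Big(\int\phi^2\Big)\,dx_l\big(DF^{2t}\,Y_{x_{l'}}(F^{-t}p)\big)+O\big(\varrho^2\|DF^{2t}(F^{-t}p)\|\big).
\]
The fields $Y_{x_{l'}}$ form a basis of $\ker\alpha$, and the forms $dx_l$ a basis of its dual. So by (a) some pair $(l,l')$ gives $|b_i(p)|\ge t^{-C}e^{(2\lambda-\varepsilon)t}$. After replacing $V_i$ by a subset with a fixed proportion of its volume, and changing the sign of $u_i$ if necessary, a single pair gives
\begin{equation}\label{eq:b}
b_i\ge t^{-C}N^2e^{-3\varepsilon t}\qquad\text{on }V_i .
\end{equation}

\subsection{The perturbation}
Consider initial points within $1/N$ of $V_i$, and times $|s|\le t+1$. By (a) and the variation of constants formula:
\begin{itemize}
\item the orbit stays within $e^{-\varepsilon t/2}$ of the orbit of a point of $V_i$;
\item $\|DF^s\|\le N$ and $\|D^2F^s\|\le N^2$;
\item adding a field $Y$ with $\|Y\|_\infty\le1/N$ to $X$ moves the orbit by at most $N\|Y\|_\infty$.
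\end{itemize}
Indeed, while the displacement is $O(e^{-\varepsilon t/2})$, the nonlinear terms perturb the variational equation by $O(e^{-\varepsilon t/2})$. This changes the bounds in (a) by a bounded factor, and those bounds keep the displacement small.

In particular $|db_i|\le t^CN^3$ near $V_i$, so \eqref{eq:b} persists on the $\ell$-neighbourhood of $V_i$. By (b) these neighbourhoods are disjoint. Choose $\chi_i:M\to[0,1]$ supported in them, equal to $1$ on $V_i$, and with derivatives of order $q$ bounded by $C_q\ell^{-q}$. Put
\[
f=\eta\sum_i\chi_i,\qquad\eta=e^{-4\varepsilon t}\ell^{r+1}.
\]
Then $\|f\|_{C^{r+1}}\to0$ and $\|Y\|_\infty\le C\eta/\ell$. So for large $t$ the Reeb flow $\widetilde F$ of $\alpha/(1+f)$ also belongs to $\mathcal F_{\gamma,k}$. Its volume $\widetilde\vol$ has density $1+O(\eta)$.

Let $\Delta$ be the difference of the two correlation matrices of $(u_i,v_j)$ at time $2t$. By Duhamel's formula,
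\[
\Delta_{ij}=\int_{-t}^t\int Y(u_i\circ F^{t+\sigma})\cdot v_j\circ\widetilde F^{\sigma-t}\,d\widetilde\vol\,d\sigma+O(\eta).
\]
Consider the integrand on the support of $\chi_n$, and apply (b). For $\sigma<-2\varrho$ the first factor vanishes, and for $\sigma>2\varrho$ the second does. For $|\sigma|\le2\varrho$ the product vanishes unless $i=j=n$. So the off-diagonal entries are $O(\eta)$.

On the diagonal, replacing $\widetilde F$ and $\widetilde\vol$ by $F$ and $\vol$ costs at most $t^CN^2(\eta/\ell)^2$. Since $r\ge1$, this is at most $t^C\eta N^2e^{-4\varepsilon t}$. Then \eqref{eq:ibp} and \eqref{eq:b} give
\[
\Delta_{ii}=\eta\int\chi_ib_i\,d\vol+O\big(t^C\eta N^2e^{-4\varepsilon t}\big)\ge t^{-C}\eta N^2e^{-3\varepsilon t}.
\]
Hence the least singular value of $\Delta$ is at least $e^{-((r-1)\lambda+C_r\varepsilon)t}$, where $C_r$ depends only on $r$.

On the other hand, both flows lie in $\mathcal F_{\gamma,k}$. So $\Delta$ is within $t^Ce^{-2\gamma t}$ of a matrix of rank at most $2k$, and its least singular value is at most $t^Ce^{-2\gamma t}$. For small $\varepsilon$ this contradicts $(r-1)\lambda<2\gamma$. Theorem~\ref{opt} is proved.

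\begin{remark}\label{rem:ex}
We finish with smooth flows for which \eqref{eq:smooth} exceeds $\Lambda_0/2$. Let $c$ be a closed orbit of the geodesic flow of a closed hyperbolic $(d+1)$-manifold. Use $w\in E^u\oplus E^s$ as a normal coordinate along $c$. For small $\eta$, choose a logarithmic cutoff $\chi$ with values in $[0,1]$, equal to $1$ near $c$, supported in $|w|<\eta$, and with $|w||D\chi|+|w|^2|D^2\chi|\le\eta$. Put $H=1\pm\eta\chi\,d\alpha_*(w^u,w^s)$.

The curve $c$ remains a closed orbit. For one choice of the sign, the variational equation of the new flow, in orthonormal frames of the old splitting, has the matrix
\[
(1-\eta\chi)\operatorname{diag}(I,-I)+O(\eta^2),
\]
up to skew-symmetric diagonal blocks. Hence $\Lambda_\mu=d\,(1-\eta\int\chi\,d\mu)+O(\eta^2)$. Comparison with $c$ shows that every minimizing measure has $\int\chi\,d\mu\ge1-O(\eta)$. As $\eta\to0$, these measures converge to the measure on $c$. By structural stability and upper semicontinuity of entropy, their entropies tend to $0$, while $\Lambda_0/2\to d/2$.
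\end{remark}

\appendix
\section{Proof of Lemma~\ref{lm:emb}}
Here the constants may depend on $(R,j_0,\kappa)$. It suffices to consider non-integer $s$ with $\beta<s<r-1$. Let $P$ be $P_{jn}$ or $\tP_{jn}$; both are self-adjoint. For $u$ supported in an inner box we claim that
\begin{equation}\label{eq:LP}
\begin{aligned}
\|Pu(x)\|&\le C2^{-s(j+|n|)}\jb{x}^{-2d-1}\|u\|_{C^s},\\
\|Pu\|_{L^2}&\le C2^{-s(j+|n|)}\|u\|_{W^s}.
\end{aligned}
\end{equation}
For $n=0$, the factor $2^{-sj}$ comes from $\Pi_j$ and the smoothness in $x_0$. For $n\ne0$, the kernel of $P$ in $y$ lives at the scale $2^{-j-|n|}$ and all its moments vanish. So we may subtract from $y\mapsto T_yu$ its Taylor polynomial at $0$. This gives the first estimate for $|x|\le2$. It also gives the second for integer $s$, and hence for all $s$ by interpolation. For $|x|>2$ only $|y|\ge|x|/2$ contributes, and we use the decay of the kernel.

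By \eqref{eq:LP}, $\iota$ is bounded from $C^s$ to $\bL\cap\bZ$ and from $W^s$ to $\bL$. Smooth functions are dense in $W^s$, and they approximate $C^s$ functions in $C^{s'}$ for $\beta<s'<s$. This gives the inclusions into $B^{\beta,\theta}$.

For the other inclusions put
\[
\pi\bu=\sum_{i,j,l}\tilde\rho_i\,\tP_{jl}\big((I+\bE)\bu\big)_{ijl}.
\]
By \eqref{eq:LP}, \eqref{eq:ZL1} and duality, $\pi$ is bounded from $\bL+\bZ$ to $(C^s)'$ and from $\bL$ to $W^{-s}$. By Lemma~\ref{lm:rec}, $\pi\iota$ is the identity. Suppose that $\iota u_q\to\bu$ and $\pi\bu=0$. Then $u_q\to0$ in $(C^s)'$, so each $P_{jn}(\rho_iu_q)$ tends to $0$ as a distribution, and $\bu=0$. Thus $\pi$ is injective on $B^{\beta,\theta}$.

Finally, mark a second choice of parameters by primes. The two systems of weights are comparable. For $n\ne0$, the symbol $\psi_{jn}$ depends only on $2^{j+|n|}R$ and on the sign of $n$. So for large $|n'|$, the operator $P'_{j'n'}$ is $\Pi'_{j'}$ times a sum of boundedly many $P_{jn}$, with $|j-j'|+|n-n'|$ bounded. For the remaining $n'$, insert the identity of Lemma~\ref{lm:rec}. The product $P'_{j'n'}\tP_{jl}$ vanishes unless $|j-j'|$ is bounded. As in the proof of that lemma, it has norm $O(2^{-\infty|l|})$ on $L^2$ and on $Z$. So $\iota'=\mathbf T\iota$ for a matrix $\mathbf T$ that is bounded on $\bL$ and on $\bZ$, hence on $\bB^\theta$. By symmetry the two norms are equivalent. \qed

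\end{document}
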